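\documentclass[10pt,letterpaper]{amsart}
\usepackage[left=2.8cm,right=2.8cm,top=3.4cm,bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\theoremstyle{definition}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\ff}{\mathfrak{f}}
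\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\AJ}{AJ}

\begin{document}

\title[Theta classes and the biquadratic Euler system]{Theta classes and the anticyclotomic Euler system over biquadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Do's theorem that an ordinary newform, twisted by a suitable anticyclotomic character of an imaginary biquadratic field, carries an anticyclotomic Euler system. The classes are cup products of two theta classes on one modular curve. A single formula covers all weights and the whole $\Z_p^2$-tower, and the exact tame norm relation follows by inclusion--exclusion over the subspaces of $\F_\ell^2$. Beyond the classical theory of modular forms and their Galois representations, the only deep input is Ohta's structure theorem for ordinary cohomology.
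\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a newform $f=\sum a_nq^n$ of weight $k=2r\ge2$ on $\Gamma_0(N_f)$ and two distinct imaginary quadratic fields $K_1,K_2$. Write $K_0$ for their compositum, $K_3$ for its real quadratic subfield and $\cc$ for complex conjugation. Given integers $a\ge b\ge0$, put $k_1=a-b+1$ and $k_2=a+b+1$. For $i=1,2$, fix a Hecke character $\psi_i$ of $K_i$ with modulus $\ff_i$ and infinity type $(1-k_i,0)$, such that
\[
\chi=(\psi_1\circ N_{K_0/K_1})\,(\psi_2\circ N_{K_0/K_2})\,\mathbf{N}^{a}
\]
is anticyclotomic. Put $N_i=|\mathrm{disc}\,K_i|\cdot N_{K_i/\Q}(\ff_i)$ and $N=\mathrm{lcm}(N_f,N_1,N_2)$. An embedding $\Qb\hookrightarrow\Qb_p$ singles out a prime $\fP$ of a number field that contains $K_0$, the $a_n$ and the values of the $\psi_i$. Let $\cO$ be the completed ring of integers at $\fP$. Inside the dual $V_f^\vee$ of Deligne's representation we fix a $G_\Q$-stable $\cO$-lattice $T_f^\vee$, and we set
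\[
T_{f,\chi}=T_f^\vee(1-r)\otimes\chi^{-1}.
\]
Our standing hypotheses are:
\begin{itemize}
\item $p\nmid 6Nh_{K_0}$, with $h_{K_0}$ the class number of $K_0$;
\item $p$ is totally split in $K_0$;
\item $a_p\in\cO^\times$.
\end{itemize}
For an ideal $\mu$ of $\cO_{K_3}$, we write $K_0[\mu]$ for the largest $p$-extension of $K_0$ inside the ring class field of conductor $\mu$. Let $\cN$ consist of those $\mu$ whose norm is squarefree, prime to $Np$, and divisible only by primes totally split in $K_0$.\footnote{Primes dividing $N$ are left out in \cite[Thm.\,A]{CD}, and tacitly in \cite{Do}, where Frobenius has to act on $T_{f,\chi}$. There are finitely many of them. To admit them as indices, multiply the system by $\prod_{\ell\mid N}(\ell-1)$ and take for the new classes suitable multiples of restrictions of the old ones.} For each prime $\lambda\in\cN$, choose either of the two primes $\cL$ of $K_0$ above it. This is the prime called $\cL_4$ in \cite{Do}.

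The purpose of this paper is to give a simpler proof of the main theorem of \cite{Do}.

\begin{ithm}[Theorem \ref{thm:main}]\label{thmA}
There are classes $\mathbf{z}_{f,\chi,\mu}\in H^1_{\rm Iw}(K_0[\mu p^\infty],T_{f,\chi})$, for $\mu\in\cN$, such that whenever $\lambda$ is prime and $\mu\lambda\in\cN$,
\[
\Norm^{K_0[\mu\lambda]}_{K_0[\mu]}(\mathbf{z}_{f,\chi,\mu\lambda})=P_\cL(\Frob_\cL)\,\mathbf{z}_{f,\chi,\mu}.
\]
Here $\Frob_\cL$ is a geometric Frobenius and $P_\cL(X)=\det(1-X\Frob_\cL\mid T_{f,\chi}^\vee(1))$.
\end{ithm}

\begin{rmk*}
In \cite{Do} the form $f$ is non-Eisenstein, and a residual condition on the $\psi_i$ enters in the course of the proof. We need neither. That paper also normalises the $\psi_i$ so that their theta series have inverse nebentypus characters. This is the case of interest, but the norm relations do not depend on it.
\end{rmk*}

Norm relations alone are also satisfied by the zero classes, so one has to say which classes are being constructed. As in \cite{Do}, they are diagonal classes. The next statement is not used in the proof of Theorem \ref{thmA}.

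\begin{ithm}[Theorem \ref{thm:diag}]\label{thmB}
Layer by layer, $\mathbf{z}_{f,\chi,\mu}$ is the Abel--Jacobi image of a twisted diagonal cycle, paired with a theta class in each of two factors and projected to $f$ in the third. For $\mu=(1)$ the two theta classes are nonzero. If $\psi_i$ is $p$-distinguished, the $i$-th one generates the module of all classes with its Hecke and Galois eigenvalues.
\end{ithm}

The proof of Theorem \ref{thmA} imitates Kato's construction. We first build classes $\theta_i(E,P)$, attached to $\psi_i$ and depending on an elliptic curve with a torsion point, which obey distribution relations like those of Siegel units. We then sum $\theta_1(E,P)\cup\theta_2(E,Q)$ over the bases $(P,Q)$ of $E[n]$. Two vectors in $E[\ell]$ span the plane, a line or zero, and these three cases produce the three terms of the Euler factor.

\subsection{Relation to previous works}

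The only earlier proof that we know is the one in \cite{Do}. It follows Castella--Do \cite{CD}, and the same method is used again in \cite{Do26}. It begins with the diagonal classes of Bertolini--Seveso--Venerucci \cite{BSV} on a triple product, first in weight $(2,2,2)$ and then in Hida families. It computes their images under degeneracy maps and applies the patching theorem of Lei--Loeffler--Zerbes \cite[Cor.\,5.2.6]{LLZ}, which rests on Ihara's lemma and on the Gorenstein property of Hecke algebras. The resulting classes are then corrected three times. A factor $\ell-1$ is removed by passing to a quotient by diamond operators. A congruence modulo $\ell-1$ is turned into an equality by \cite[\S9.6]{Rubin}. Finally, an unwanted twist is removed by \cite[Ch.\,6]{Rubin}.

Our proof of Theorem \ref{thmA} uses no triple product, no big diagonal class, no Ihara lemma and no Gorenstein property, and it needs none of the three corrections. The result of Ohta that we quote (Theorem \ref{thm:ohta}) concerns one tame level at a time, and involves neither CM forms nor cycles. Every compatibility between different tame levels is proved below.

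Several ideas are borrowed. The model for the tame relation is Kato's \cite[Prop.\,2.4]{Kato}. The idea of extracting theta classes from Ohta's theory, in the CM \emph{submodule} of cohomology, and of treating them like Eisenstein classes is due to Burungale and Sangiovanni Vincentelli \cite{BuS}. They also use an operator like our $J$. They cup a theta class with an Eisenstein class and obtain an Euler system over an imaginary quadratic field. Their theta classes are more finely normalised than ours, their absolute lifts live on a surface, and their tame relations come from local Rankin--Selberg integrals. For tame relations by local harmonic analysis see also \cite{LS,CFL}, and for a description of diagonal classes by pull-back see \cite{HKM}. Our map $\St_\fl$ is the counterpart for submodules of the norm map of \cite{LLZ}, where freeness over group rings also drives the patching. The subgroup $C$ and the section $v$ of \S\ref{ss:classes} are finite-level forms of the cycles of Darmon--Rotger \cite{DR} and of the determinant invariant of \cite{BSV}. Changing weights by working modulo $p^s$ at level $p^s$ is Soul\'e's device, as used in \cite{Kato,KLZ}. The wild relation is of the kind explained in \cite{Loe}.

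What we add is the gluing argument of Lemma \ref{lem:glue}, the lifting of theta classes to twisted curves in Proposition \ref{prop:theta}, and the use of their cup product on a curve whose field of constants contains the ring class field. We do not revisit the local conditions, the reciprocity law or the arithmetic applications treated in \cite{Do}.

\section{Preliminaries}

Frobenius elements are geometric. A Hecke character $\psi$ is identified with the $p$-adic Galois character given by $\psi(\Frob_\fq)=\psi(\fq)$. We write $\eps$ for the cyclotomic character $G_\Q\to\widehat\Z^\times$ and for each of its projections, so $\eps(\Frob_\ell)=\ell^{-1}$ away from $\ell$. On $G_{K_0}$ we then have
\begin{equation}\label{eq:chi}
\chi^{-1}=\chi^\cc=\psi_1^\cc\psi_2^\cc\eps^a.
\end{equation}
Cohomology of schemes is \'etale, and a bar over a variety denotes base change to $\Qb$.

\subsection{Modular curves and Hecke operators}

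For an elliptic curve $E$ with adelic Tate module $TE$, we identify $E[n]$ with $TE/n$. For $n'\mid n$, the map $E[n]\to E[n']$ is reduction. The curve $Y_1(M)$ over $\Q$ classifies pairs $(E,t)$ with $t$ a point of order $M$, and $X_1(M)$ is its compactification. Let $\sH$ be the sheaf with fibre $\mathrm{TSym}^{k-2}(T_pE)\otimes\cO$, and put $\sH_s=\sH/p^s$.

Let $\ell$ be a prime and $W\subset E[\ell]$ a subspace of codimension $j$. We denote by $\iota_W:E_W\to E$ the isogeny of degree $\ell^j$ that identifies $TE_W$ with the preimage of $W$ in $TE$. Level structures prime to $\ell$ are carried to $E_W$ by $\iota_W^{-1}$, and keep their names.

All our maps between open modular curves are finite \'etale. We write a cohomology class as if it were a function of the moduli point: \emph{substitution means pull-back, and a sum over a fibre means trace}. Traces are transitive, commute with base change and satisfy the projection formula. Such sums can therefore be reordered, multiplied out, and reindexed by isomorphisms of covers.

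In this notation, the diamond operators and the dual Hecke operators are
\[
(\langle d\rangle x)(E,t)=x(E,dt),\qquad (T_q'x)(E,t)=\sum\iota_*x(E',t').
\]
The sum runs over the pairs $(E',t')$ equipped with an isogeny $\iota:E'\to E$ of degree $q$ such that $\iota(t')=t$. We use this for every prime $q$, including those dividing $M$. For $\ell\nmid M$ and coefficients in $\sH$, the definitions give
\begin{equation}\label{eq:hecke}
\sum_{\operatorname{codim}W=j}\iota_{W*}x(E_W,t)=
\begin{cases}x&j=0,\\ T_\ell'x&j=1,\\ \ell^{k-2}\langle\ell\rangle^{-1}x&j=2.\end{cases}
\end{equation}
Constant coefficients are the case $k=2$.

\subsection{Galois representations associated to modular forms}\label{ss:gal}

By Eichler--Shimura and Deligne, the part of $H^1(\overline{Y_1(M)},\sH(1))\otimes\Qb_p$ on which the $T_q'$ (for $q\nmid M$) and the $\langle d\rangle^{-1}$ act by the eigenvalues and the nebentypus of a cuspidal eigenform is a direct sum of copies of the dual of its Galois representation.

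Put $Y=Y_1(Np)$, and let $\alpha_p$ be the unit root of $X^2-a_pX+p^{k-1}$. The ordinary stabilisation of $f$ gives a nonzero $G_\Q$-equivariant map
\[
\pr_f:H^1(\overline Y,\sH(1))\to T_f^\vee
\]
under which $T_\ell'$ (for $\ell\nmid Np$), $T_p'$ and $\langle d\rangle$ become $a_\ell$, $\alpha_p$ and $1$. We fix such a map, scaled to be nonzero modulo $\fP$. It is then surjective if $f$ is non-Eisenstein.

For $M$ prime to $p$, let $H(M)$ be the $T_p'$-ordinary part of $\varprojlim_sH^1(\overline{X_1(Mp^s)},\cO(1))$, the limit being taken along traces. It is a module over $\Lambda=\cO[\![1+p\Z_p]\!]$, where $[d]$ acts as $\langle d\rangle^{-1}$. Let $\bT(M)$ be the $\Lambda$-algebra of endomorphisms of $H(M)$ generated by all the $T_q'$ and $\langle d\rangle$.

\begin{thm}[Ohta \cite{Oh95,Oh00}; see {\cite[Thm.\,7.2.3 and \S7.4]{KLZ}} for these conventions]\label{thm:ohta}
For $p\ge5$ there is an exact sequence of $\bT(M)[G_{\Q_p}]$-modules
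\[
0\to H^+(M)\to H(M)\to H^-(M)\to0
\]
such that $H^-(M)\simeq\Hom_\Lambda(\bT(M),\Lambda)$ as a $\bT(M)$-module. The group $G_{\Q_p}$ acts on $H^\pm(M)$ through characters $\eta^\pm$ with values in $\bT(M)^\times$. The character $\eta^-$ is unramified, $\eta^-(\Frob_p^{-1})=T_p'$, and $\eta^+\eta^-=\eps\langle\eps\rangle^{-1}$.
\end{thm}

Take $\sigma$ in the inertia group with $\eps(\sigma)=1+p$. Then $\sigma-\eta^+(\sigma)$ acts on the torsion-free $\Lambda$-module $H^-(M)$ as $1-(1+p)[1+p]\neq0$. Its kernel on $H(M)$ is therefore exactly $H^+(M)$. In particular, every $\Lambda[G_\Q]$-linear map $H(M)\to H(M')$ induces a map $H^-(M)\to H^-(M')$.

\subsection{Hecke characters and theta series}\label{ss:hecke}

Until the end of Section \ref{sec:theta} we fix $i\in\{1,2\}$ and write $K,\psi,\ff,M$ for $K_i,\psi_i,\ff_i,N_i$. Let $\pp$ be the prime of $K$ below $\fP$. The letter $\fm$ denotes an ideal of $\cO_K$ whose norm $m$ is squarefree and prime to $Np$. For $s\ge1$ put $\fn=\fm\pp^s$ and $n=mp^s$, so that $\cO_K/\fn=\Z/n$. Let $\Delta_n$ be the Sylow $p$-subgroup of $(\Z/n)^\times$, and let $d\mapsto d^{(p)}$ be the projection onto it.

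Since $p\nmid 6h_{K_0}$ and $[K_0:K]=2$, the prime $p$ divides neither $h_K$ nor $|\cO_K^\times|$. So the ray class group modulo $\fn$ has a unique $\Delta_n$-valued character $\delta_\fn$ with $\delta_\fn((x))=(x\bmod\fn)^{(p)}$. These characters are compatible as $\fn$ varies, and we allow $s=\infty$. Put $\kappa=\delta_\fn^\cc$. From $\fq\bar\fq=(N_{K/\Q}\fq)$ we get
\begin{equation}\label{eq:kappa}
\kappa\kappa^\cc=1/\eps^{(p)},\qquad\text{and $\kappa$ is unramified outside $\bar\fn$.}
\end{equation}

The character $\varphi=\psi\,\delta_{\pp^\infty}^{\,2-k_i}$ satisfies $\varphi((x))=x$ for $x\equiv1\bmod\ff\pp$. It is thus a Hecke character of infinity type $(-1,0)$. Put
\[
R_m=\Lambda[\Delta_m],\qquad\Psi=\varphi\cdot[\delta_{\fm\pp^\infty}]:G_K\to R_m^\times.
\]
For each character $\xi$ of $\Delta_n$, the theta series of $\xi\circ\Psi$ with modulus $\ff\fn$ is a cuspidal eigenform of weight two and level $Mn$ \cite[Thm.\,4.8.2]{Miyake}. It is ordinary, because $\Psi(\bar\pp)$ is a unit. Hence there is a $\Lambda$-algebra homomorphism $\Phi_\fm:\bT(Mm)\to R_m$ with
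\[
\Phi_\fm(T_q')=\sum_{N_{K/\Q}\fq=q,\ \fq\nmid\ff\fm\pp}\Psi(\fq),\qquad
\Phi_\fm(\langle d\rangle^{-1})=\chi_\varphi(d)\,[d^{(p)}].
\]
Here $\chi_\varphi$ is the nebentypus of the theta series of $\varphi$, a character modulo $Mp$. We let $R_m$ act on $H(Mm)$ by $[d]=\langle d\rangle^{-1}$, leaving the point of order $M$ fixed. Then $\Phi_\fm$ is $R_m$-linear, and in particular surjective.

\section{Theta classes}\label{sec:theta}

\subsection{CM Hecke modules}

Let $B_\fm\subset H^-(Mm)$ be the submodule killed by $\ker\Phi_\fm$. By Theorem \ref{thm:ohta}, and because the group algebra of a finite group is self-dual,
\begin{equation}\label{eq:free}
B_\fm\simeq\Hom_\Lambda(R_m,\Lambda)\simeq R_m.
\end{equation}

Let $\fl$ be an ideal of prime norm $\ell\nmid Nmp$. Put $\alpha=\Psi(\bar\fl)$ and $\beta=\Psi(\fl)$, both in $R_m^\times$. Then
\begin{equation}\label{eq:roots}
\Phi_\fm(T_\ell')=\alpha+\beta,\qquad\Phi_\fm(\ell\langle\ell\rangle^{-1})=\alpha\beta.
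\end{equation}
Write the points of $Y_1(Mn\ell)$ as $(E,t,P,P')$, where $t,P,P'$ have orders $M,n,\ell$. For a class $x$ of level $Mn$, abbreviate $x(E_W,t,P)$ to $x|W$. Define
\[
\St_\fl:H(Mm)\to H(Mm\ell),\qquad\St_\fl x=(\alpha^{-1}x)|W-(\alpha^{-2}x)|0,\quad\text{where }W=\F_\ell P'.
\]
This map commutes with $G_\Q$, with the diamond operators and with $T_q'$ for $q\ne\ell$. Its image is fixed by $\F_\ell^\times$. The maps $\St_\fl$ for different $\ell$ commute with each other.

\begin{lem}\label{lem:stab}
The map $\St_\fl$ sends $B_\fm$ into $B_{\fm\fl}$.
\end{lem}

\begin{proof}
It remains to check that $T_\ell'$ acts on the image as $\alpha$. At $(E,t,P,P')$, the sum defining $T_\ell'$ runs over the $\ell$ points of $E_W[\ell]$ that map to $P'$. They span the $\ell$ lines other than $\ker\iota_W=\ell TE/\ell TE_W$. Therefore
\[
T_\ell'(x|W)=(T_\ell'x)|W-x|0,\qquad T_\ell'(x|0)=(\ell\langle\ell\rangle^{-1}x)|W.
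\]
For $x\in B_\fm$, these formulas and \eqref{eq:roots} give $T_\ell'\St_\fl x=x|W-(\alpha^{-1}x)|0=\St_\fl(\alpha x)$.
\end{proof}

Let $S_\ell=\sum_{d\in\F_\ell^\times}\langle d\rangle$, where $d$ acts on the point of order $\ell$.

\begin{lem}\label{lem:glue}
Every generator $x_{(1)}$ of $B_{(1)}$ belongs to a family $x_\fm\in B_\fm$ such that $S_\ell x_\fm=\St_\fl x_{\fm/\fl}$ for all primes $\fl\mid\fm$.
\end{lem}

\begin{proof}
Suppose that the family has been built for the proper divisors of $\fm$. For $\fl\mid\fm$, put $y_\ell=\St_\fl x_{\fm/\fl}\in B_\fm$. This element is fixed by $\Delta_\ell$, and for $\fl'\ne\fl$ we have
\begin{equation}\label{eq:marginals}
S_{\ell'}y_\ell=\St_\fl\St_{\fl'}x_{\fm/\fl\fl'}=S_\ell y_{\ell'}.
\end{equation}
Identify $B_\fm$ with $\Lambda[\prod_{\ell\mid m}\Delta_\ell]$ by \eqref{eq:free}. Then $S_\ell$ is a unit of $\Z_p$ times the sum of the elements of $\Delta_\ell$. Let $e_\ell$ be the operator that keeps the terms with trivial $\Delta_\ell$-coordinate and divides by this unit. It commutes with $S_{\ell'}$ for $\ell'\ne\ell$, and $S_\ell e_\ell$ is the identity on $\Delta_\ell$-invariants.

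Start from $x=0$ and, for each $\ell\mid m$ in turn, replace $x$ by $x+e_\ell(y_\ell-S_\ell x)$. This step achieves $S_\ell x=y_\ell$. It preserves any earlier equation $S_{\ell'}x=y_{\ell'}$, since then $S_{\ell'}(y_\ell-S_\ell x)=0$ by \eqref{eq:marginals}. We take for $x_\fm$ the final value of $x$.
\end{proof}

Next we pass from $H^-$ to $H$. View $G_{\Q_p}$ as a decomposition group at $\pp$ in $G_K$. Choose $\tau\in G_{\Q_p}$ such that $\varphi(\tau)/\varphi^\cc(\tau)$ is not a root of unity of $p$-power order. This is possible because $\varphi/\varphi^\cc$ has infinite order on inertia. We call $\psi$ \emph{$p$-distinguished} if $\psi\not\equiv\psi^\cc\bmod\fP$ on $G_{\Q_p}$. In that case we take $\tau$ with $\varphi(\tau)\not\equiv\varphi^\cc(\tau)$, as we may since $\varphi\equiv\psi$.

The operator $\tau-\eta^+(\tau)$ kills $H^+(Mm)$, so it defines a Hecke-equivariant map
\[
J:H^-(Mm)\to H(Mm).
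\]
It commutes with $\St_\fl$, because $\eta^+(\tau)$ is the product of a scalar, a diamond operator and a (profinite) power of $T_p'$. The classes $\vartheta_\fm=Jx_\fm$ are therefore killed by $\ker\Phi_\fm$ and satisfy
\begin{equation}\label{eq:geomrel}
S_\ell\vartheta_{\fm\fl}=\St_\fl\vartheta_\fm.
\end{equation}

\begin{lem}\label{lem:galois}
For $\sigma\in G_K$ we have $\sigma\vartheta_\fm=\Psi^\cc(\sigma)^{-1}\vartheta_\fm=\varphi^\cc(\sigma)^{-1}\langle\kappa(\sigma)\rangle\vartheta_\fm$.
\end{lem}

\begin{proof}
The second equality is the definition of the $R_m$-action. The character $\Psi^\cc$ is unramified at $\pp$ and sends $\Frob_\pp$ to $\Psi(\bar\pp)=\Phi_\fm(T_p')$. Hence $\Phi_\fm\circ\eta^-=(\Psi^\cc)^{-1}$. As $(\tau-\eta^-(\tau))J=0$, the first equality holds for $\sigma=\tau$.

The group $H^1(\overline{X_1(Mn)},\cO(1))$ is torsion-free. So it suffices to treat the $\xi$-component of the image of $\vartheta_\fm$ at level $Mn$, for each character $\xi$ of $\Delta_n$. This component is an eigenvector for the theta series of $\xi\circ\Psi$. By \S\ref{ss:gal}, it lies in a direct sum of copies of the two $G_K$-characters $\xi\circ\Psi^{-1}$ and $\xi\circ(\Psi^\cc)^{-1}$. These differ at $\tau$, since $\xi$ has $p$-power order. The component therefore lies in the eigenspace of the second one.
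\end{proof}

\subsection{Absolute classes and distribution relations}

Let $X_\fn$ be the twist of $X_1(Mn)_K$ on whose geometric points $\sigma\in G_K$ acts by
\[
(E,t,P)\mapsto(\sigma E,\sigma t,\kappa(\sigma)\,\sigma P).
\]
The maps and correspondences used above commute with scaling the torsion points, so they descend to these twists. The Galois action on the cohomology of $\overline{X_\fn}$ is $\langle\kappa(\sigma)\rangle^{-1}\sigma$. By Lemma \ref{lem:galois}, the image of $\vartheta_\fm$ is then a $G_K$-invariant element of $H^1(\overline{X_\fn},A_s)$, where $A_s=(\cO/p^s)(\eps\varphi^\cc)$.

\begin{prop}\label{prop:theta}
These invariant classes have unique lifts $\theta_\fn\in H^1(X_\fn,A_s)$ such that the trace of $\theta_{\fn\pp}$ is $\theta_\fn$ modulo $p^s$ for all $s$. Moreover, on the cover classifying subspaces $W\subset E[\ell]$ of codimension $j\in\{0,1,2\}$,
\begin{equation}\label{eq:dist}
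\sum_{P'\in W}\theta_{\fn\fl}(E,t,P,P')=\varphi^\cc(\fl)^{-j}\,\theta_\fn\bigl(E_W,t,\kappa(\fl)^jP\bigr).
\end{equation}
The case $W=0$ of this formula is the definition of the summand with $P'=0$.
\end{prop}

\begin{proof}
Since $X_\fn$ is geometrically connected, the Hochschild--Serre spectral sequence gives an exact sequence
\[
H^1(K,A_s)\to H^1(X_\fn,A_s)\to H^1(\overline{X_\fn},A_s)^{G_K}\to H^2(K,A_s).
\]
The map $X_{\fn\pp}\to X_\fn$ has degree $p^2$, so its trace acts on the outer terms as $p^2$ times reduction. The transition from level $2s$ to level $s$ is thus zero on them. Hence the middle arrow becomes an isomorphism in the limit over $s$, which proves the first assertion.

The same argument applies to the tower of curves classifying in addition a line $W$, as these are geometrically connected too. Both sides of \eqref{eq:dist} are compatible with traces in $s$. It is therefore enough to prove \eqref{eq:dist} for the geometric classes $\vartheta$, with coefficients in $\cO$. For these, its right side is $(\alpha^{-j}\vartheta_\fm)|W$.

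For $j=1$ we may pull back to $\overline{X_1(Mn\ell)}$, since pull-back is injective on torsion-free cohomology. The identity then becomes \eqref{eq:geomrel}. For $j=0$, add the identities for the $\ell+1$ lines, and subtract the $\ell$ surplus copies of the term $P'=0$. By \eqref{eq:hecke} and \eqref{eq:roots}, the result is
\[
\alpha^{-1}T_\ell'\vartheta_\fm-\alpha^{-2}\ell\langle\ell\rangle^{-1}\vartheta_\fm=\bigl(\alpha^{-1}(\alpha+\beta)-\alpha^{-1}\beta\bigr)\vartheta_\fm=\vartheta_\fm.\qedhere
\]
\end{proof}

\section{The construction}

We now restore the index $i$, writing $\varphi_i$ and $\kappa_i$ for the characters attached to $K_i$. For $\mu\in\cN$ of norm $m$ and $s\ge1$, we use the following notation.
\begin{enumerate}
\item $n=mp^s$ and $F=K_0[\mu p^s]$.
\item $\mathcal M$ is the product of the chosen primes $\cL$ above the prime factors of $\mu$, and $\mathcal P$ is the prime of $K_0$ below $\fP$.
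\item $\fn_i=N_{K_0/K_i}(\mathcal M\mathcal P^s)$. This ideal has norm $n$ and is of the kind considered in \S\ref{ss:hecke}.
\end{enumerate}

\subsection{Ring class groups}

\begin{lem}\label{lem:ring}
The character $\rho=(\eps^{(p)}\kappa_1\kappa_2,\ \kappa_2/\kappa_1\bmod p^s)$ of $G_{K_0}$ induces an isomorphism
\[
\Gal(F/K_0)\simeq\Delta_n\times\Delta_{p^s}.
\]
\end{lem}

\begin{proof}
Above each prime $q\mid n$ there are four primes of $K_0$. One divides $\mathcal{MP}$, and so divides neither $\bar\fn_1$ nor $\bar\fn_2$. Its conjugate divides both, and each of the other two divides exactly one. By \eqref{eq:kappa}, the restrictions of $\rho$ to the four inertia groups are
\[
(\eps^{(p)},1),\qquad(1/\eps^{(p)},1),\qquad(1,\eps^{(p)}),\qquad(1,1/\eps^{(p)}).
\]
The last two are trivial unless $q=p$. So $\rho$ is surjective and its conductor divides $\mu p^s$. Again by \eqref{eq:kappa}, $\rho\rho^\cc=1$. As $\rho$ has odd order, it is trivial on the ideles of $K_3$, and hence factors through $\Gal(F/K_0)$. Since $p\nmid h_{K_0}$, this Galois group is a quotient of the $p$-part of
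\[
(\cO_{K_0}/\mu p^s)^\times/(\cO_{K_3}/\mu p^s)^\times\simeq(\Z/n)^\times\times(\Z/p^s)^\times.
\]
Comparing orders finishes the proof.
\end{proof}

We accordingly identify the geometric points of the $K_0$-scheme $\operatorname{Spec}F$ with $\Delta_n\times\Delta_{p^s}$. Norm maps become sums over fibres, and $g\in\Gal(F/K_0)$ acts on a class $x$ by $(gx)(\gamma)=x(\rho(g)\gamma)$.

\subsection{Construction in all weights}\label{ss:classes}

Consider the tuples $y=(E,t,P,Q,C)$ in which $t$ is a point of order $N$, the pair $(P,Q)$ is a basis of $E[n]$, and $C\subset E[p^s]$ is the subgroup generated by $Q-uP\bmod p^s$ for some $u\in(\Z/p^s)^\times$. Let $\cY_{\mu,s}$ be the twist over $K_0$ of their moduli curve on which $\sigma\in G_{K_0}$ acts by
\[
\sigma y=(\sigma E,\ \sigma t,\ \kappa_1(\sigma)\,\sigma P,\ \kappa_2(\sigma)\,\sigma Q,\ \sigma C).
\]
It maps to $X_{\fn_1}$ by $(E,t,P)$ and to $X_{\fn_2}$ by $(E,t,Q)$, where $t$ is reduced modulo $N_1$ and $N_2$ respectively.

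The point $y$ determines $u$. Having fixed a generator of $\widehat\Z(1)$, we write $\zeta\in(\Z/n)^\times$ for the Weil pairing of $P$ and $Q$. Let $\tilde P\in(E/C)[p^s]$ be the image of $P\bmod p^s$, which has order $p^s$. Replacing $y$ by $\sigma y$ has the effect
\begin{equation}\label{eq:transform}
\zeta\mapsto(\eps\kappa_1\kappa_2)(\sigma)\,\zeta,\qquad u\mapsto(\kappa_2/\kappa_1)(\sigma)\,u,\qquad\tilde P\mapsto\kappa_1(\sigma)\,\sigma\tilde P.
\end{equation}
By Lemma \ref{lem:ring}, and since $\kappa_1\equiv1\bmod p$, we obtain a finite \'etale $K_0$-morphism
\[
\pi:\cY_{\mu,s}\to Y_F,\qquad y\mapsto\bigl((E/C,\,t,\,\tilde P\bmod p),\ (\zeta^{(p)},u^{(p)})\bigr).
\]
It also follows from \eqref{eq:transform} that
\[
v(y)=\zeta^{a-r}\,u^{b+r-1}\,\tilde P^{\otimes(k-2)}
\]
is a global section of $\pi^*\sH_s(\nu)$, where $\nu=\eps^{a-r}\kappa_1^{k_1-2}\kappa_2^{k_2-2}\bmod p^s$. Negative exponents are harmless, as $\zeta$ and $u$ are units. By \eqref{eq:chi} and the definition of the $\varphi_i$,
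\begin{equation}\label{eq:twist}
\varphi_1^\cc\varphi_2^\cc\,\nu\equiv\eps^{-r}\chi^{-1}\pmod{p^s}.
\end{equation}
We can now define our classes:
\begin{equation}\label{eq:def}
\begin{aligned}
w(y)&=\theta_{\fn_1}(E,t,P)\cup\theta_{\fn_2}(E,t,Q)\cup v(y),\\
\cZ_{\mu,s}&=\pi_*w\ \in\ H^2\bigl(Y_F,\sH_s(\eps^{2-r}\chi^{-1})\bigr).
\end{aligned}
\end{equation}

\subsection{The tame norm relation}

\begin{prop}\label{prop:tame}
Let $\lambda$ be a prime of norm $\ell$ with $\mu\lambda\in\cN$, and put $g=\Frob_\cL$. Then
\[
\Norm\cZ_{\mu\lambda,s}=\bigl(1-\ell^{-r}\chi(g)\,T_\ell'\,g+\ell^{-1}\chi(g)^2\langle\ell\rangle^{-1}g^2\bigr)\cZ_{\mu,s}.
\]
\end{prop}

\begin{proof}
Let $\fl_i$ be the prime of $K_i$ below $\cL$, so that $g$ is a Frobenius at $\fl_i$. The points of $\cY_{\mu\lambda,s}$ above $y\in\cY_{\mu,s}$ are the bases $(P',Q')$ of $E[\ell]$. Neither $v$ nor the image in $Y_F$ depends on the basis. So $\Norm\cZ_{\mu\lambda,s}=\pi_*w'$, where
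\[
w'(y)=\sum_{(P',Q')\text{ a basis}}\theta_{\fn_1\fl_1}(E,t,P,P')\cup\theta_{\fn_2\fl_2}(E,t,Q,Q')\cup v(y).
\]
Give a subspace $W\subset E[\ell]$ of codimension $j$ the weight $c_j$, where $(c_0,c_1,c_2)=(1,-1,\ell)$. The subspaces containing two given vectors have total weight $1$ if the vectors form a basis, $1-1=0$ if they span a line, and $1-(\ell+1)+\ell=0$ if both vanish. Therefore
\[
\sum_{(P',Q')\text{ a basis}}\ =\ \sum_Wc_j\sum_{P'\in W}\ \sum_{Q'\in W}.
\]
Applying \eqref{eq:dist} to the two inner sums, we find
\[
w'(y)=\sum_Wc_j\,(\varphi_1^\cc\varphi_2^\cc)(g)^{-j}\;\theta_{\fn_1}\bigl(E_W,t,\kappa_1(g)^jP\bigr)\cup\theta_{\fn_2}\bigl(E_W,t,\kappa_2(g)^jQ\bigr)\cup v(y).
\]

Put $y_W=(E_W,t,\kappa_1(g)^jP,\kappa_2(g)^jQ,C)$. Passing from $E$ to $E_W$ multiplies the Weil pairing by $\ell^{-j}=\eps(g)^j$. Hence
\[
\zeta(y_W)=(\eps\kappa_1\kappa_2)(g)^j\zeta(y),\qquad u(y_W)=(\kappa_2/\kappa_1)(g)^ju(y),\qquad\iota_{W*}v(y_W)=\nu(g)^jv(y).
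\]
Here we have identified $E[\ell]$ with $(E/C)[\ell]$, so that $E_W/C=(E/C)_W$. With \eqref{eq:twist}, this gives
\[
w'(y)=\sum_Wc_j\,\bigl(\ell^{-r}\chi(g)\bigr)^j\,\iota_{W*}w(y_W).
\]
For fixed $W$, the map $y\mapsto y_W$ identifies the fibre of $\pi$ over a point $((E',t'),\gamma)$ of $Y_F$ with the fibre over $((E'_W,t'),\rho(g)^j\gamma)$. Summing over these fibres yields
\[
(\pi_*w')(E',t')=\sum_{j=0}^2c_j\,\bigl(\ell^{-r}\chi(g)\bigr)^j\sum_{\operatorname{codim}W=j}\iota_{W*}(g^j\cZ_{\mu,s})(E'_W,t').
\]
The proposition now follows from \eqref{eq:hecke}, because $\ell\cdot\ell^{-2r}\cdot\ell^{k-2}=\ell^{-1}$.
\end{proof}

\subsection{The wild norm relation}

\begin{prop}\label{prop:wild}
Modulo $p^s$ we have $\Norm\cZ_{\mu,s+1}=T_p'\,\cZ_{\mu,s}$.
\end{prop}

\begin{proof}
A point $y'\in\cY_{\mu,s+1}$ above $y$ consists of three independent choices: a lift of $P$, a lift of $Q$, and a cyclic subgroup $C'\subset E$ of order $p^{s+1}$ containing $C$. Let $\iota:E/C\to E/C'$ be the natural isogeny. As $C'$ varies, $\iota$ runs over the $p$ isogenies of degree $p$ that do not kill $\tilde P\bmod p$. The image of $y'$ in $Y_F$ is obtained by applying $\iota$ to $\pi(y)$, and $v(y')\equiv\iota_*v(y)\bmod p^s$. Neither depends on the lifts of $P$ and $Q$.

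Sum $w(y')$ over these two lifts first. The theta classes are compatible with traces, so the result is $\iota_*w(y)$. The remaining sum, over $y$ and $\iota$, is $T_p'\pi_*w$ by the definition of $T_p'$.
\end{proof}

Since $\overline Y$ is an affine curve, its cohomology vanishes in degree two. So $H^1(\overline Y,\sH_s)=H^1(\overline Y,\sH)/p^s$, and the Hochschild--Serre spectral sequence gives a map
\[
\HS:H^2\bigl(Y_F,\sH_s(\eps^{2-r}\chi^{-1})\bigr)\to H^1\bigl(F,H^1(\overline Y,\sH_s(1))(\eps^{1-r}\chi^{-1})\bigr).
\]
It commutes with norms, Hecke operators, $\Gal(F/K_0)$ and reduction of coefficients. Put
\[
z_{\mu,s}=\alpha_p^{-s}\,\pr_f\HS(\cZ_{\mu,s})\ \in\ H^1(K_0[\mu p^s],T_{f,\chi}/p^s).
\]

\begin{thm}\label{thm:main}
For each $\mu\in\cN$, the sequence $(z_{\mu,s})_{s\ge1}$ defines a class $\mathbf{z}_{f,\chi,\mu}\in H^1_{\rm Iw}(K_0[\mu p^\infty],T_{f,\chi})$. If $\lambda$ is prime and $\mu\lambda\in\cN$, then
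\[
\Norm^{K_0[\mu\lambda]}_{K_0[\mu]}(\mathbf{z}_{f,\chi,\mu\lambda})=P_\cL(\Frob_\cL)\,\mathbf{z}_{f,\chi,\mu}.
\]
\end{thm}

\begin{proof}
The map $\pr_f$ turns $T_p'$ into $\alpha_p$. By Proposition \ref{prop:wild}, the sequence therefore lies in
\[
\varprojlim_sH^1(K_0[\mu p^s],T_{f,\chi}/p^s)=\varprojlim_s\varprojlim_{s'}H^1(K_0[\mu p^s],T_{f,\chi}/p^{s'})=H^1_{\rm Iw}(K_0[\mu p^\infty],T_{f,\chi}).
\]
The module $T_{f,\chi}^\vee(1)$ is a lattice in $V_f(r)\otimes\chi$, and $g=\Frob_\cL$ has trace $a_\ell$ and determinant $\ell^{k-1}$ on $V_f$. Thus
\[
P_\cL(X)=1-\ell^{-r}\chi(g)\,a_\ell X+\ell^{-1}\chi(g)^2X^2.
\]
Under $\pr_f$, the operator in Proposition \ref{prop:tame} becomes $P_\cL(g)$.
\end{proof}

\section{Diagonal cycles}

The proof of Theorem \ref{thmA} is complete. This section describes the same classes in terms of cycles.

\subsection{Comparison with the Abel--Jacobi map}

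The three maps out of $\cY_{\mu,s}$ form a finite morphism
\[
\jmath:\cY_{\mu,s}\to\mathcal X=X_{\fn_1}\times X_{\fn_2}\times Y_F,
\]
the product being taken over $K_0$. We call $\jmath_*v\in H^4(\mathcal X,\sH_s(\nu\eps^2))$ the class of the \emph{twisted diagonal cycle}.

For $\mu=(1)$ it is made of the cycles of \cite[\S2]{DR}. Indeed, $\zeta$ and $u$ are constant on each geometric component of $\cY_{(1),s}$, and the points $P$, $Q$, $Q-uP$ map that component to a twisted diagonal in $X_1(Np^s)^3$. The pair $(E/C,\tilde P)$ is an Atkin--Lehner transform of $(E,Q-uP)$, and $\tilde P^{\otimes(k-2)}$ is the weight $k$ specialisation of \cite[\S1.3]{DR}.

Choose a prime $q\nmid N$ that is inert in both $K_1$ and $K_2$ and satisfies $q\equiv1\bmod p$. One exists because $K_0\cap\Q(\mu_p)=\Q$. The correspondence $h=1-T_q'/(q+1)$ and its transpose $h^t$ kill $H^2(\overline{X_{\fn_i}})$. Since $\overline Y$ has no cohomology above degree one, the K\"unneth formula shows that
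\[
D=(h^t,h^t,1)\,\jmath_*v
\]
vanishes over $\Qb$. It therefore has an Abel--Jacobi image $\AJ(D)\in H^1(F,H^3(\overline{\mathcal X},\sH_s(\nu\eps^2)))$. Let
\[
\Theta:H^3(\overline{\mathcal X},\sH_s(\nu\eps^2))\to H^1(\overline Y,\sH_s(\eps^{2-r}\chi^{-1}))
\]
be the map that takes the K\"unneth component of type $(1,1,1)$ and pairs its first two factors, by Poincar\'e duality, with the geometric theta classes.

\begin{thm}\label{thm:diag}
\begin{enumerate}
\item Up to a universal sign, $z_{\mu,s}=\alpha_p^{-s}\pr_f\Theta(\AJ(D))$.
\item For each $i$, the class $\vartheta_{(1)}\in H(N_i)$ is nonzero. If $\psi_i$ is $p$-distinguished, it generates the $\Lambda$-module of all $x\in H(N_i)$ that are killed by $\ker\Phi_{(1)}$ and on which $G_{K_i}$ acts by $(\Psi^\cc)^{-1}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\Theta'$ be cup product with $\theta_{\fn_1}\cup\theta_{\fn_2}$, followed by push-forward along the proper map $\mathcal X\to Y_F$. It comes from a morphism in the derived category of $G_F$-modules, so it respects the Hochschild--Serre spectral sequences. On geometric cohomology in degree three it is $\pm\Theta$. Hence $\Theta(\AJ(D))=\pm\HS(\Theta'D)$.

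As $q$ is inert in $K_i$, the operator $T_q'$ kills the classes $\vartheta_\fm$. By the uniqueness in Proposition \ref{prop:theta}, we get $h\theta_{\fn_i}=\theta_{\fn_i}$. So $\Theta'D=\Theta'\jmath_*v$, and this equals $\pi_*w=\cZ_{\mu,s}$ by the projection formula.

(2) We saw in Lemma \ref{lem:galois} that $\Phi_{(1)}\circ\eta^-=(\Psi^\cc)^{-1}$. By \eqref{eq:roots} and Chebotarev's theorem, $\Phi_{(1)}\circ(\eps\langle\eps\rangle^{-1})=(\Psi\Psi^\cc)^{-1}$ on $G_{K_i}$. Hence $\Phi_{(1)}\circ\eta^+=\Psi^{-1}$. Put
\[
e=\Psi^\cc(\tau)^{-1}-\Psi(\tau)^{-1}\in\Lambda.
\]
By the choice of $\tau$, this element is nonzero, and it is a unit in the $p$-distinguished case. The image of $\vartheta_{(1)}$ in $B_{(1)}=\Lambda x_{(1)}$ is $ex_{(1)}\ne0$. Finally, let $x$ be as in the statement, with image $\bar x\in B_{(1)}$. Then $ex=J\bar x\in\Lambda\vartheta_{(1)}$.
\end{proof}

\end{document}
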